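# Lax pairs and Manakov triples with quadratic nonlinearity in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all scalar evolution equations, in any number of space variables, that have a Manakov triple with the operator $P(D)+u$ or a Lax pair with the operator $\alpha(D)+\rho(D)^{-1}u$, the other operators being affine in $u$. The symbols are only assumed to be meromorphic. There are twelve types of triples. The Lax pairs form five families containing an arbitrary multiplier and nine families depending on finitely many constants. Among the nine, only the Martínez Alonso–Shabat equation involves more than two space variables. This solves the two-dimensional problem left open by Marikhin and completes his one-dimensional list.

---

Many integrable equations, local or not, have Fourier modes that obey

$$\frac{d}{dt}u_k=\omega(k)u_k+\sum_{p+q=k}w(p,q)u_pu_q,\qquad w(p,q)=w(q,p).\tag{1}$$

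Marikhin [1] proposed to treat both $\omega$ and $w$ as unknowns and to find them from a Lax pair

$$L_t=[A,L],\qquad L=\alpha(D)+\rho(D)^{-1}u,\qquad A_{xy}=\beta(x)\delta_{xy}+a(x,y)u_{x-y}.\tag{2}$$

He gave a list in one dimension, under parity assumptions on the symbols. In two dimensions he gave examples and left the classification open.

We solve this problem in every dimension $d$, without parity assumptions. We also solve it for the wider class of Manakov triples [2]

$$\mathcal L_t=\tilde A\mathcal L-\mathcal LA,\qquad \mathcal L=P(D)+u,\qquad \tilde A_{xy}=\beta(x)\delta_{xy}+\tilde a(x,y)u_{x-y}.\tag{3}$$

(The constant parts of $A$ and $\tilde A$ must coincide if $P\ne0$.) A pair (2) is a triple with $P=\alpha\rho$ and $\tilde A=\rho A\rho^{-1}$.

As in [1], $D=\nabla$ has the symbol $k$, and operator identities mean identities between symbols. The letters $x,y,k,p,q$ denote wave vectors in $\mathbb C^d$. All symbols are meromorphic, for $x,y$ in a ball and $p,q$ near $0$. Poles at $p=0$ and at $x=y$ are allowed. The ball may be replaced by a smaller one, so functions of $x$ alone can be taken holomorphic.

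Put $F(y,p)=a(y+p,y)$ and $\tilde F(y,p)=\tilde a(y+p,y)$. The linear and quadratic parts of (3) are

$$\omega(x-y)=\beta(x)-\beta(y)+\tilde a(x,y)P(y)-P(x)a(x,y),\tag{4}$$

$$\tilde F(y+q,p)+\tilde F(y+p,q)-F(y,p)-F(y,q)=2w(p,q).\tag{5}$$

Following [1], we differentiate (5). Apply $\partial^3/\partial p_i\partial q_j\partial y_l$ and set $q=p$. The tensor $\partial^3\tilde F/\partial p_i\partial y_j\partial y_l$ turns out to be antisymmetric in $i,j$. It is also symmetric in $j,l$, so it vanishes. Hence $\tilde F=\sigma(y)+h_p(y)$, where $h_p$ is affine in $y$ with some gradient $V(p)$. Now (5) at $q=p$ gives

$$\tilde a(x,y)=\sigma(y)+h_p(y),\qquad a(x,y)=\sigma(x)+g_p(y),\qquad h_p-g_p=B(p),\tag{6}$$

where $p=x-y$. Then $2w=q\cdot V(p)+p\cdot V(q)+B(p)+B(q)$, so (1) reads

$$u_t=\omega(D)u+(V(D)u)\cdot\nabla u+u\,B(D)u.\tag{7}$$

Introduce

$$k=\tfrac12(x+y),\qquad \Delta f=f(x)-f(y),\qquad \mathsf Mf=\tfrac12\big(f(x)+f(y)\big).$$

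Let $C=\beta-\sigma P$, and let $\ell=\ell_p(k)=\frac12(g_p(y)+h_p(y))$, an affine function of $k$ with gradient $V(p)$. Equation (4) becomes

$$\Delta C=\ell\,\Delta P-B\,\mathsf MP+\omega.\tag{8}$$

Conversely, a solution of (8) and any $\sigma$ give a triple. The triple comes from a Lax pair exactly when $\rho(x)a=\tilde a\rho(y)$. This says that (8) also holds, with the same $\ell$ and $B$, for $(\rho,-\sigma\rho,0)$ in place of $(P,C,\omega)$.

For any affine $\ell_0(k)$ and linear $\zeta(k)$ there is a *trivial* solution

$$C=\ell_0P+\zeta+\mathrm{const},\qquad \ell=\ell_0,\qquad B=-p\cdot\nabla\ell_0,\qquad \omega=\zeta(p).$$

It has $w=0$. Every solution with these $\ell$ and $B$ is trivial, since $\Delta(C-\ell_0P)=\omega(p)$ forces $C-\ell_0P$ to be affine.

We call solutions *equivalent* if they are related by the following operations:

- adding a trivial solution;
- translating $k$;
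- multiplying $(C,\ell,B,\omega)$ by a nonzero constant, which rescales time;
- replacing $(P,C,\omega)$ by $(\kappa P+\kappa_0,\ \kappa C,\ \kappa\omega+\kappa_0B)$ with $\kappa\ne0$, which corresponds to scaling and shifting $u$.

## 1. Classification of triples

Let $\xi,\eta,\zeta,\chi$ denote linear forms in $k$, with $\xi\ne0$. Put $s=\xi(p)$, $r=\eta(p)$, $\theta=r/s$ and $\nabla_pf=p\cdot\nabla f$. Substitution shows that the following are solutions of (8).

| Type | $P$ | $C$ | $\ell$ | $B$ | $\omega$ |
|---|---|---|---|---|---|
| 1 | $0$ | $0$ | arbitrary | arbitrary | $0$ |
| 2 | $\xi$ | $Q$ | $\hat v\xi+\hat m+\nabla_pQ/s$ | $s\hat v$ | $-s\hat m$ |
| 3 | $e^\xi$ | $0$ | $\frac B2\coth\frac s2$ | arbitrary | $0$ |
| 4 | $\xi^2$ | $0$ | $\hat v\xi$ | $2s\hat v$ | $\frac12s^3\hat v$ |
| 5 | $(\eta+\gamma)/\xi$ | $0$ | $\hat v\xi$ | $-s\hat v$ | $-r\hat v$ |
| 6 | $\xi^3+\gamma\xi$ | $-\xi^2$ | $\frac{\xi}{s^2+\gamma}$ | $\frac{3s}{s^2+\gamma}$ | $0$ |
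| 7 | $\xi^4+\gamma\xi^2$ | $-\frac13\xi^3$ | $\frac{\xi}{5s^2+2\gamma}$ | $\frac{4s}{5s^2+2\gamma}$ | $\frac{s^3(5\gamma-s^2)}{6(5s^2+2\gamma)}$ |
| 8 | $\xi\eta$ | $c_1\xi^3+c_2\eta^3$ | $3c_1\frac sr\xi+3c_2\frac rs\eta$ | $3c_1\frac{s^2}r+3c_2\frac{r^2}s$ | $c_1s^3+c_2r^3$ |
| 9 | $\xi^2+\eta$ | $-4c_1\xi\eta-2c_2\eta^2$ | $2(c_1+c_2\theta)\xi-3c_1\theta-c_2\theta^2$ | $4(c_1s+c_2r)$ | $c_1(s^3+3r\theta)+c_2r(s^2+\theta^2)$ |
| 10 | $e^\xi+e^\eta$ | $e^\xi$ | $\frac B2\coth\frac r2$ | $\frac{2\sinh(s/2)\sinh(r/2)}{\sinh((s-r)/2)}$ | $0$ |
| 11 | $\eta e^\xi$ | $e^\xi$ | $\frac B2\coth\frac s2$ | $\frac4r\sinh^2\frac s2$ | $0$ |
| 12 | $\eta+e^\xi$ | $-\eta^2$ | $r\coth\frac s2$ | $2r$ | $-r^2\coth\frac s2$ |

Here $\hat v(p)$ and $\hat m(p)$ are arbitrary functions, $Q(k)$ is a quadratic form, and $\gamma,c_1,c_2$ are constants. In type 5, $\eta+\gamma$ is not a multiple of $\xi$. In types 8 and 9 the forms $\xi,\eta$ are independent. In types 10–12 the form $\eta$ is nonzero and may be proportional to $\xi$, with $\eta\ne\xi$ in type 10.

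We prove in three steps that there are no other nontrivial solutions. The following remarks will be used.

*Remark 1.* Equation (8) says that $C(y+p)-C(y)=g_p(y)P(y+p)-h_p(y)P(y)+\omega(p)$. Computing $C(y+p+q)-C(y)$ in two ways eliminates $C$:

$$\begin{aligned}&[g_q(y+p)-g_p(y+q)]\,P(y+p+q)+[g_p(y)-h_q(y+p)]\,P(y+p)\\&\qquad-[g_q(y)-h_p(y+q)]\,P(y+q)+[h_q(y)-h_p(y)]\,P(y)=0.\end{aligned}\tag{9}$$

If all brackets vanish, then $h_p=h$ is independent of $p$ and $g_p(y)=h(y+p)$, so the solution is trivial.

*Remark 2.* Suppose that $P$ is not affine and does not depend on a coordinate $z$. Then $C$ and $\ell$ may be assumed independent of $z$. Indeed, differentiating (8) gives $\Delta_pC_z=V_z(p)\Delta_pP$, where the subscript on $\Delta$ shows the step and $V_z$ is the $z$-component of $V$. Hence $(V_z(p)-V_z(q))\Delta_p\Delta_qP=0$. So $V_z$ is constant and $C_z=V_zP+\mathrm{const}$, and a trivial solution removes the dependence on $z$.

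*Remark 3.* Suppose that $P$ is an exponential polynomial. The right side of (8) then lies in a finite-dimensional space independent of $p$, and so do the first derivatives of $C$. Thus $C$ is an exponential polynomial with no new nonzero exponents. If $P$ is a polynomial of degree $N$, then $\deg C\le N+1$.

### First step: particular symbols

We solve (8) for every $P$ in the table, for all polynomials in one linear form, and for all quadratic polynomials.

**Affine $P$.** If $P=0$, then $C$ is affine and we have type 1. If $P=\xi$, then $C$ is quadratic, and solving (8) for $\ell$ gives type 2.

**Fractional-linear $P=(\eta+\gamma)/\xi$.** The four translates of $P$ in (9) have different polar hyperplanes, so each bracket vanishes on the corresponding hyperplane. The last bracket gives $h_p=h+\hat v(p)\xi$, and a trivial solution removes $h$. The second bracket shows that $g_p(y)$ is a multiple of $\xi(y+p)$. Since $g_p$ and $h_p$ have the same gradient, $g_p(y)=\hat v\,\xi(y+p)$. Now (8) reads $\Delta C=r\hat v+\omega$, so $C$ is affine. This is type 5.

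**Exponential $P$ of types 3 and 10–12.** Let $P$ contain the term $P_1e^\xi$ with $\deg P_1=j$, and let $C$ contain $C_1e^\xi$. Compare the coefficients of $e^\xi$ in (8).

In degree $j+1$, the homogeneous part of $C_1$ equals $k\cdot V$ times the top part of $P_1$. So $V$ is constant, and we make it zero. In degree $j$ we then get

$$\ell=c_\xi+\tfrac B2\coth\tfrac s2,\tag{10}$$

where $c_\xi$ is a constant and $\deg(C_1-c_\xi P_1)<j$. A trivial solution makes this constant zero for one chosen exponent.

- For $P=e^\xi$ this is type 3.
- For $P=e^\xi+e^\eta$, take $c_\eta=0$. The two relations (10) give type 10, multiplied by $c_\xi$.
- For $P=\eta e^\xi$, take $c_\xi=0$, so that $C_1$ is constant. The remaining relation is $4C_1\sinh^2\frac s2=Br$, which is type 11.
- For $P=\eta+e^\xi$, take $c_\xi=0$. Then $C$ is a polynomial with $\Delta C=\ell r-B\eta+\omega$. So $C$ is a multiple of $\eta^2$ up to affine terms, which is type 12.

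**Polynomials in $\xi$ of degree $N\ge2$.** Normalize $P=\xi^N+\gamma\xi^{N-2}+\delta\xi^{N-3}+\cdots$. By Remarks 2 and 3, after subtracting a trivial solution, $C=b\xi^{N-1}+b'\xi^{N-2}+\cdots$ and $\ell$ depends on $k$ only through $\xi$. The coefficients of $\xi^N$ and $\xi^{N-1}$ in (8) give $\ell=\hat v\xi$ and $B=Ns\hat v$. For $N=2$ this is type 4.

For $N\ge3$, equation (8) reads $\Delta C=\hat vR+\omega$ with $R=\xi\Delta P-Ns\,\mathsf MP$. The binomial formula gives

$$R=-\Big[\tfrac12\tbinom{N+1}3s^3+2\gamma s\Big]\xi^{N-2}-3\delta s\,\xi^{N-3}-\Big[\tfrac14\tbinom{N+1}5s^5+O(s^3)\Big]\xi^{N-4}+\cdots,$$

$$\Delta C=(N-1)bs\,\xi^{N-2}+(N-2)b's\,\xi^{N-3}+\Big[\tfrac14\tbinom{N-1}3bs^3+O(s)\Big]\xi^{N-4}+\cdots,$$

where $O(s^j)$ denotes a polynomial of degree at most $j$. Therefore

$$\hat v=-\frac{(N-1)b}{\frac12\binom{N+1}3s^2+2\gamma},$$

and $b\ne0$ for a nontrivial solution.

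- For $N=3$ we obtain type 6.
- For $N=4$ the coefficient of $\xi$ gives $2b'=-3\delta\hat v$. Hence $\delta=b'=0$, which is type 7.
- For $N\ge5$ the two coefficients of $\xi^{N-4}$ behave, as $s\to\infty$, like $(N-1)(N-2)(N-3)bs^3$ times $\frac1{24}$ and $\frac1{40}$. This is impossible.

**The symbols $\xi\eta$ and $\xi^2+\eta$.** By Remarks 2 and 3, we may take $C$ to be a cubic polynomial in $\xi,\eta$. For generic $p$ the five functions $\xi\Delta P,\ \eta\Delta P,\ \Delta P,\ \mathsf MP,\ 1$ are independent. So $C$ determines the solution, and the only condition is that $\Delta C$ lie in their span.

For $P=\xi\eta$ the span is $\langle\xi^2,\xi\eta,\eta^2,r\xi+s\eta,1\rangle$. Modulo trivial solutions, $C=c_1\xi^3+c_2\eta^3+c_3\xi^2+c_4\eta^2$. The condition is $c_3s^2=c_4r^2$, so $c_3=c_4=0$. This is type 8.

For $P=\xi^2+\eta$ the span is $\langle\xi^2,\xi\eta,\xi,\eta,1\rangle$. Modulo trivial solutions, $C=-4c_1\xi\eta-2c_2\eta^2+c_3\xi\eta^2+c_4\eta^3$. The condition is $c_3s+3c_4r=0$, so $c_3=c_4=0$. This is type 9.

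**Other quadratic $P$.** These have only trivial solutions. Up to equivalence, either $P=Q$ with $\operatorname{rank}Q\ge3$, or $P=Q+z$ with $\operatorname{rank}Q\ge2$ and $z$ a coordinate absent from $Q$. Since $\deg C\le3$, equation (8) takes the form

$$\nabla_pC=\ell_p\nabla_pP-B(p)P+\omega^*(p).$$

For generic $p,q$, the affine subspace $\nabla_pP=\nabla_qP=0$ is nonempty and $P$ is not constant on it. Comparing the equations for $p$, $q$ and $p+q$ on this subspace shows that $B$ and $\omega^*$ are additive. Hence they are linear, and a trivial solution removes both.

Now $\ell_p=\nabla_pC/\nabla_pP$ is a ratio of two linear forms in $p$. The zero set of the denominator moves with $k$, while the poles of $\ell_p$ do not. So $\ell$ is independent of $p$ and $dC=\ell\,dP$. Then $d\ell\wedge dP=0$, so $\ell$ is constant and the solution is trivial.

### Second step: one dimension

Let $d=1$, and take a nontrivial solution with nonconstant $P$. We show that $P$ is among the symbols of the first step. Put $W=\langle kP',P',P,1\rangle$.

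Suppose first that $\dim W<4$. Integrating the linear relation shows that, up to equivalence, $P$ is $e^{\mu k}$, $k^\nu$ or $\log k$. For $\log k$ and for noninteger $\nu$, continue (9) around each of its four branch points: all brackets must vanish. The same holds for integer $\nu\le-2$, because a nonzero affine factor cannot cancel a multiple pole. Remark 1 excludes these cases. There remain exponentials, polynomials and $1/k$.

Suppose now that $\dim W=4$. The functions $k\Delta P/p,\ \Delta P/p,\ \mathsf MP,\ 1$ are even and holomorphic in $p$, and independent at $p=0$. By Cramer's rule, $\ell$, $B/p$ and $\omega/p$ are even and holomorphic near $p=0$.

Subtract a trivial solution so that $\ell$ and $\omega/p$ vanish at $p=0$. Then $C'=-B'(0)P$. If $B'(0)=0$, independence forces $\ell=B=\omega=0$. So we may scale to $B'(0)=-1$, and (8) becomes

$$-\frac{p^3}{12}P''-\frac{p^5}{480}P''''+O(p^7)=\ell\,\Delta P-(B+p)\,\mathsf MP+\omega .$$

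Write $\ell=-\frac{p^2}{12}\lambda(k)+O(p^4)$, with $\lambda$ affine. The orders $p^3$ and $p^5$ give

$$P''=\lambda P'+bP+b_0,\qquad \tfrac1{480}P''''\equiv\tfrac1{288}\lambda P'''\pmod W,\tag{11}$$

with constants $b,b_0$. Differentiating the first relation, we find

$$P'''=\lambda P''+(\lambda'+b)P',\qquad P''''\equiv\lambda P'''\pmod W.$$

Comparison with the second relation shows that $\lambda P'''\in W$, and hence $\lambda^2P''\in W$.

If $\lambda$ is constant, the first equation in (11) has constant coefficients. Then $P$ is a polynomial or is equivalent to a symbol of type 3, 10, 11 or 12.

If $\lambda$ is not constant, the same equation shows that $P$ is entire. The inclusion $\lambda^2(\lambda P'+bP+b_0)\in W$ is a first-order equation in which the coefficient of $P'$ is cubic and the other coefficients are at most quadratic. Thus $|P'|\le \mathrm{const}\,(|P|+1)/|k|$ for large $k$. So $P$ has polynomial growth and is a polynomial.

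Together with the first step, this proves that the table is complete for $d=1$.

### Third step: any dimension

Take a nontrivial solution with $P$ not affine. For a generic direction $n$, put $k=k_0+\tau n$ and $p=sn$. This gives a one-dimensional solution with the symbol $f(\tau)=P(k_0+\tau n)$ and the coefficients

$$\tau\,n\cdot V(sn)+\ell_{sn}(k_0),\qquad B(sn),\qquad\omega(sn).\tag{12}$$

Only the term $\ell_{sn}(k_0)$ changes from a line to a parallel one.

Suppose that all these restrictions are trivial. Then $\ell_p$ is homogeneous of degree $0$ in $p$, $B=-p\cdot V$, and $\nabla_p(C-\ell_pP)=\omega(p)$. Consequently

$$\nabla_p\nabla_q\big((\ell_p-\ell_q)P\big)=0.$$

Differentiating in $q_j$ at $q=p$ gives $\nabla_p^2\big(P\,\partial\ell_p/\partial p_j\big)=0$. Some $\partial\ell_p/\partial p_j$ is nonzero, since the solution is nontrivial. So $f$ is fractional-linear on generic lines.

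Otherwise the restrictions are nontrivial on an open set of lines, and the second step applies to them. In either case, each line of an open set satisfies one of the identities

$$2f'f'''=3f''^2,\qquad f^{(5)}=0,\qquad \mathrm{Wronskian}(f',f'',f''')=0.$$

These are holomorphic conditions on $(k,n)$, so one of them holds on all lines.

**The first identity.** Expand $P=\sum P_{(j)}$ in homogeneous polynomials at a point where $dP\ne0$. Since $P$ is fractional-linear on lines through this point, $P_{(j)}=P_{(1)}(P_{(2)}/P_{(1)})^{j-1}$ for $j\ge1$. As $P_{(3)}$ is a polynomial, $P_{(1)}$ divides $P_{(2)}$. Summing the series shows that $P$ is fractional-linear.

**The second identity.** Here $P$ is a polynomial of degree $N\le4$, and $N=2$ was settled in the first step. For $N=3,4$ the first identity fails, so the restrictions are nontrivial on an open set of lines. On these lines

$$f=\kappa\big[(\tau-\tau_0)^N+\gamma(\tau-\tau_0)^{N-2}\big]+\kappa_0 .$$

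Fix $n$. The leading coefficient $\kappa$ is the same on all parallel lines, and $\tau_0=-\nabla_n^{N-1}P(k_0)/\nabla_n^NP$ is affine in $k_0$. By the formulas for types 6 and 7, the function $n\cdot V(sn)$ determines $\gamma$ and the time scale. Then $\omega(sn)$ determines $\kappa_0$, because $B(sn)$ is not linear in $s$. So $\gamma$ and $\kappa_0$ do not depend on $k_0$. Putting $\tau=0$ shows that $P$ is a polynomial in the single affine function $\tau_0$.

**The third identity.** We may assume that the first two fail. Then on an open set of lines the restrictions are nontrivial and of type 3 or 10–12. Fix $n$, and let $\mu\ne0$ be an exponent of $f$ on one of these lines. By (10), $n\cdot V(sn)$ is constant and

$$\ell_{sn}(k_0)=\mathrm{const}+\tfrac12B^*(s)\coth\tfrac{\mu s}2,\qquad B^*(s)=B(sn)+s\,n\cdot V.$$

Here $B^*\not\equiv0$, since the restriction is nontrivial. As $k_0$ varies, the left side stays in a finite-dimensional space of functions of $s$. The functions $\coth\frac{\mu s}2$ with distinct $\mu^2$ are linearly independent, as their poles show. So only finitely many $\mu$ occur.

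It follows that a nonzero polynomial in $\nabla_n$ annihilates $P$. Using $d$ independent directions $n$, we conclude that $P$ is an exponential polynomial. Restriction to a generic line keeps its exponents distinct and preserves the degrees of their coefficients. Hence $P$ itself is equivalent to a symbol of type 3 or 10–12.

In all three cases $P$ is covered by the first step. We have proved:

**Theorem 1.** *In any dimension, every nontrivial solution of (8) is equivalent to one of types 1–12. Consequently, up to equivalence, the nonlinear equations (1) that have a triple (3) are exactly the nonlinear equations (7) given by the table.*

Types 1–5 contain an arbitrary function, and types 6–12 involve at most two space variables. Type 8 is the Veselov–Novikov equation.

Write $D_\xi=\xi(D)$ and $u_\xi=D_\xi u$. Type 7 is then

$$u_t=vu_\xi+4v_\xi u+\tfrac16\big(5\gamma D_\xi^3v-D_\xi^5v\big),\qquad 5v_{\xi\xi}+2\gamma v=u,$$

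with $\mathcal L=D_\xi^4+\gamma D_\xi^2+u$. The next section shows that this triple does not come from a pair (2), and we do not claim that the equation is integrable.

## 2. The systems with a Lax pair

Fix $\ell$ and $B$ with $w\ne0$. The functions $f$ that solve (8) in the role of $P$ form a vector space. Each has a dispersion law $\omega_f$, unique modulo linear functions of $p$ and depending linearly on $f$, and $\omega_1=B$. A linear term in $\omega_f$ can be absorbed in $C$. So a Lax pair amounts to two elements $P$ and $\rho\ne0$ of this space with $\omega_\rho$ linear. The operator $A$ is recovered from (6), with $\sigma=-C_\rho/\rho$ and $\beta=C_P+\sigma P$, where $C_\rho$ is chosen so that $\omega_\rho=0$.

Each line of the next two tables gives a space $S$ and a function $P_0$. The corresponding Lax operators are

$$L=\rho^{-1}(P+u),\qquad 0\ne\rho\in S,\qquad P\in\kappa P_0+\kappa_0+S.\tag{13}$$

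The equations are written for $\kappa=1$, $\kappa_0=0$. In general the linear part is multiplied by $\kappa$, which may vanish, and $\kappa_0B(D)u$ is added.

In the first five families, $\mathbf v=V(D)u$, $v=\hat v(D)u$ and $u=\phi_\xi$, and the multipliers $V,\hat v,\omega$ are arbitrary.

| | Equation | $S$ | $P_0$ | Type |
|---|---|---|---|---|
| F1 | $u_t=\mathbf v\cdot\nabla u$ | $\langle1\rangle$ | $0$ | 1 |
| F2 | $u_t=D_\xi Q(\nabla\phi)+\omega(D)u$ | $\langle1\rangle$ | $\xi$ | 2 |
| F3 | $u_t=D_\xi(Q(\nabla\phi)+vu)$ | $\langle\xi\rangle$ | $0$ | 2 |
| F4 | $u_t=uv$ | $\langle e^\xi\rangle$ | $0$ | 3 |
| F5 | $u_t=vu_\xi-v_\xi u-v_\eta$ | $\langle1/\xi\rangle$ | $\eta/\xi$ | 5 |

The other nine families depend on finitely many constants.

| | Equation | $S$ | $P_0$ | Type |
|---|---|---|---|---|
| (a) | $u_t=\frac12v_{\xi\xi\xi}+vu_\xi+2v_\xi u$, $\ v_\xi=u_\zeta$ | $\langle1\rangle$; $\langle1,\xi\rangle$ if $\zeta\parallel\xi$ | $\xi^2$ | 4 |
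| (b) | $u_t=vu_\xi+2v_\xi u$, $\ v_{\xi\xi\xi}+4\gamma v_\xi=u_\zeta$ | $\langle\xi^2+\gamma\rangle$ | $0$ | 4 |
| (c) | $u_t=vu_\xi+3v_\xi u$, $\ v_{\xi\xi}+\gamma v=u$ | $\langle\xi^3+\gamma\xi\rangle$ | $0$ | 6 |
| (d) | $u_t=c_1(u_{\xi\xi\xi}+6uu_\xi+3v_\eta)+c_2(u_{\xi\xi\eta}+4uu_\eta+2vu_\xi+D_\xi^{-1}v_{\eta\eta})$, $\ v_\xi=u_\eta$ | $\langle1\rangle$; $\langle1,\xi\rangle$ if $c_2=0$ | $\xi^2+\eta$ | 9 |
| (e) | $u_t=u_{\xi\xi\xi}+3(vu)_\xi$, $\ v_\eta=u_\xi$ | $\langle\xi\rangle$ | $\xi\eta$ | 8 |
| (f) | $u_t=vu_\xi-v_\xi u-v_\eta$, $\ v_\chi=u_\zeta$, $\ \chi\ne0$ | $\langle1/\xi,\chi/\xi\rangle$ | $\eta/\xi$ | 5 |
| (g) | $u_t=2uu_\eta-\coth(\frac12D_\xi)u_{\eta\eta}$ | $\langle1,e^\xi\rangle$ | $\eta$ | 12 |
| (h) | $u_t=uv$, $\ \sinh\frac{D_\xi-D_\eta}2\,v=2\sinh\frac{D_\xi}2\sinh\frac{D_\eta}2\,u$ | $\langle e^\xi,e^\eta\rangle$ | $0$ | 10 |
| (i) | $u_t=uv$, $\ v_\eta=4\sinh^2(\frac12D_\xi)u$ | $\langle e^\xi,\eta e^\xi\rangle$ | $0$ | 11 |

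In every line, $\omega_f$ is linear for $f\in S$. This is read off the table of Section 1, using type 3 for the single exponentials in (g)–(i). The only other check is $f=\xi$. It solves (8) with $(C,\omega)$ equal to $(-\frac12\xi^2,0)$ in (a) for $\zeta=\xi$, to $c_1(-\xi^2,3r)$ in (d) for $c_2=0$, and to $(0,0)$ in (e). So every choice (13) gives a Lax pair.

To prove completeness, take any pair and let $T=\langle1,P,\rho\rangle$. Since $w\ne0$, Theorem 1 applies to every element of $T$, with the same $\ell$ and $B$.

**1. $\dim T=1$.** Here $\rho$ is constant, so $B$ is linear and a trivial solution removes it. This is F1.

**2. $\dim T=2$.** Here $T=\langle1,f\rangle$, where $f$ is a symbol of one of types 2–12. Write $\rho=bf+b_0$. The condition is that $b\omega+b_0B$ be a linear function $\zeta(p)$.

- Type 2. If $b=0$, then $s\hat v$ is linear and $vu$ is absorbed in $Q(\nabla\phi)$, which gives F2. If $b\ne0$, translate so that $b_0=0$. Then $\omega$ is linear, which gives F3.
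- Type 3. If $b_0=0$ we get F4. Otherwise $B$ is linear, and we get (g) with $\kappa=0$.
- Type 4. The condition is $(\frac12bs^3+2b_0s)\hat v=\zeta(p)$. This is (a) for $b=0$ and (b) otherwise.
- Type 5. The condition is $-(br+b_0s)\hat v=\zeta(p)$. This is F5 if the form $\chi=b\eta+b_0\xi$ vanishes, and (f) otherwise.
- Types 6, 10 and 11. Here $\omega=0$ and $B$ is not linear. So $b_0=0$, which gives (c), (h) and (i).
- Types 9 and 12. Here $B$ is linear and $\omega$ is not. So $b=0$, which gives (d) and (g).
- Types 7 and 8. The cubic growth of $\omega$ forces $b=0$, and the poles of $B$ then force $b_0=0$. There is no pair.

**3. $\dim T=3$.** We sort the cases by the generic element of $T$.

*Some element has a pole.* Adding any other element to it must give a fractional-linear function. So all elements have the form $(\eta+\gamma)/\xi$ with the same $\xi$, and each has $\omega=-r\hat v$. As above, we get F5 or (f).

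*Some element contains an exponential.* The generic element is of type 10, 11 or 12. Normalize $V=0$. In types 11 and 12, the function $B$ determines $\eta$ up to a factor. Hence $T$ is $\langle1,e^\xi,e^\eta\rangle$, $\langle1,e^\xi,\eta e^\xi\rangle$ or $\langle1,e^\xi,\eta\rangle$. In the first two cases $\omega_1$ is not linear, and in the third $\omega_\eta$ is not linear. This gives (h), (i) and (g).

*The generic element has degree 3 or 4.* In types 6 and 7, the poles of $\ell$ determine the hyperplane $\xi=0$ and, once $\xi$ is normalized, the constant $\gamma$. So the element is unique up to $f\mapsto\kappa f+\kappa_0$. This contradicts $\dim T=3$.

*The generic element is of type 8.* Assume $c_1\ne0$. The pole of $\ell$ at $r=0$ and its residue determine, up to factors, the linear form $\eta$ and the affine factor $\xi$. If also $c_2\ne0$, both affine factors are determined, which contradicts $\dim T=3$. So $c_2=0$ and $T=\langle1,\xi,\xi\eta\rangle$. No nonzero combination of $\omega_1$ and $\omega_{\xi\eta}$ is linear, so we get (e).

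*The generic element is quadratic, with quadratic part of rank one.* All quadratic parts are then multiples of one $\xi^2$. If $T=\langle1,\xi,\xi^2\rangle$, the formula of type 4 holds for both $\xi^2$ and $(\xi+1)^2$. This makes $\hat v$ constant and gives (a) with $\zeta\parallel\xi$.

Otherwise $T$ contains distinct elements $\xi^2+\eta$ and $\xi^2+\eta'$ of type 9. Trivial solutions do not change $B+p\cdot V$, and they change $\ell_p(0)$ only by a constant. Hence

$$c_1+c_2\theta=c_1'+c_2'\theta',\qquad 3c_1\theta+c_2\theta^2=3c_1'\theta'+c_2'\theta'^2+\mathrm{const}.$$

If $c_2\ne0$, the first relation gives $\theta'=b\theta+b_0$. The terms in $\theta^2$ and $\theta$ of the second then give $b=1$ and $b_0=0$, a contradiction. So $c_2=c_2'=0$, and $\theta'-\theta$ is constant. Thus $T=\langle1,\xi,\xi^2+\eta\rangle$, which is (d) with $c_2=0$.

*All elements are affine.* Take $T=\langle1,k_1,k_2\rangle$. By type 2, both $p_1V-B\nabla k_1$ and $p_2V-B\nabla k_2$ are gradients of quadratic forms in $p$. In particular $p_2V_1$, $p_1V_2$ and $p_1V_1-p_2V_2$ are linear, so $V_1$ and $V_2$ are constant. For $j>2$, both $p_1V_j$ and $p_2V_j$ are linear, so $V_j$ is constant. Normalize $V=0$. Then $B$ is a constant multiple of both $p_1$ and $p_2$, so $B=0$ and $w=0$. This case does not occur.

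We have proved:

**Theorem 2.** *In any dimension, an equation (1) with $w\ne0$ has a Lax pair (2) if and only if it belongs to one of the families F1–F5 or (a)–(i), with the constants $\kappa,\kappa_0$ included as described after (13), up to rescaling time and adding a term $n\cdot\nabla u$ with constant $n$. Up to translation of $k$, its Lax operators are those given by (13).*

**Corollary.** *Outside F1–F5, such an equation involves at most four space variables, and it involves more than two only in family (f).*

The nine families are all known equations:

- (a) is KdV and its Calogero–Bogoyavlenskii extension [3].
- (b) contains the Camassa–Holm and Hunter–Saxton equations and their two-dimensional extension [4].
- (c) is the Degasperis–Procesi equation, with its short-wave limit at $\gamma=0$.
- (d) is the Kadomtsev–Petviashvili equation, combined with the next flow of its hierarchy.
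- (e) is the asymmetric Veselov–Novikov equation.
- (f), with $u=\psi_\chi$ and $v=\psi_\zeta$, is the five-dimensional Martínez Alonso–Shabat equation (see [5]) or one of its reductions.
- (g) is the intermediate long wave (ILW) equation and its two-dimensional form [6, 7]. For $\kappa=0$ it is the Hopf equation.
- (h) is equation (24) of [8]. It becomes the Volterra lattice for $\xi=2\eta$.
- (i) is the two-dimensional Toda lattice.

For $d=1$, the only dispersive pair with $\rho=1$ listed in [1] is that of KdV. Theorem 2 shows that there are more. One is the ILW operator of family (g), which is known from other work (see [9]). Another is F2:

$$L=D+u,\qquad A=D^2+Du+uD-(D^{-1}\omega(D)u).$$

Here the last term is a multiplication operator. This pair represents $u_t=2uu'+\omega(D)u$ for every dispersion law $\omega$. Membership in F1–F5 should therefore not be read as evidence of integrability; compare [10].

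## 3. Generalizations

The theorems also cover operators in which $u$ enters with the matrix element $f_1(x)f_2(y)\varphi(x-y)u_{x-y}$. Take $\varphi(D)u$ as the new field. For a pair, conjugate by $f_2(D)$, which gives $\rho=1/(f_1f_2)$. For a triple, divide $\mathcal L$ by $f_1(D)$ on the left and $f_2(D)$ on the right.

The symbols of a triple may also depend in any way on a spectral parameter, since Theorem 1 applies at each of its values. Matrix elements that do not factor as above, multi-component systems and non-meromorphic symbols are not classified here.

Since [1], related classifications have been obtained from tests that do not presuppose a Lax operator. In one dimension, the symbolic method [11] was applied to the dispersion laws compatible with the nonlinearity $uu'$ [12] and to equations of Camassa–Holm type [13]. The first of these questions was also treated through five-wave amplitudes [7]. In two dimensions, lists were obtained for the nonlocality $v_\xi=u_\eta$ [14, 15] and for prescribed difference nonlocalities [8, 16].

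Each of those works fixes the dimension and either the nonlinearity or the nonlocality. Theorems 1 and 2 fix the form of the operators and leave $d$, $\omega$ and $w$ free. What they add is completeness: apart from the families with an arbitrary multiplier, Marikhin's class consists of the nine families above in every dimension.
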